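\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}{\bf Definition}

\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\Cs}{C_{\text{storage}}}

\begin{document}
\title{A Short Proof of the Capacity of Wireless Distributed Storage Systems with Broadcast Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under broadcast repair, the failed nodes of a storage system are replaced in groups, and each packet sent by a helper reaches the whole group. Hu, Sung and Chan determined the capacity of such a system and showed that a linear code over a fixed finite field attains it for infinitely many repair rounds. Their proof analyzes the cuts of an information flow graph and builds a generic network code on a refinement of that graph. This paper gives a short proof that uses no graph. A two-term recursion defines a number $D(m)$ for each $m$, and the capacity is $D(0)$. The upper bound is obtained by unfolding the recursion. The code is obtained by maintaining one condition: any $m$ nodes miss at most $D(m)$ dimensions of the file. The only algebraic fact needed is that a vector space over a field of size $q$ is not a union of $q$ proper subspaces. The proof covers every field allowed by the original theorem, and its requirement on the field size does not depend on the number of packets stored or sent. The min-cut theorem and the explicit capacity formula are recovered as consequences.
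\end{abstract}

\section{Introduction}

A distributed storage system (DSS) spreads a file over $n$ unreliable nodes so that any $k$ of them can return it. A failed node is replaced by a \emph{newcomer}, which obtains its content from surviving \emph{helper nodes}. Under \emph{functional repair}, the new content may differ from the lost content. Dimakis \emph{et al.}~\cite{dimakis} found the tradeoff between storage and repair traffic for single failures by computing minimum cuts in an \emph{information flow graph}.

This graph grows with every repair, so the multicast theorem of network coding does not directly provide one finite field for the whole life of the system. Wu~\cite{wu} overcame the difficulty by a path-weaving argument, and a proof based on generic network codes was given in~\cite{revisited}. For cooperative repair of several nodes, Shum and Hu~\cite{shumhu} used polymatroids and submodular flows. More recently, Gao and Shum~\cite{gs1,gs2} used gammoids to construct single-failure codes with the further property that helpers only forward stored packets. In their constructions, either all survivors help or the code selects the helpers.

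In a wireless DSS (WDSS), one transmission can serve several newcomers. Hu, Sung and Chan~\cite{hsc} call this \emph{broadcast repair}. They express the min-cut value as a combinatorial minimum $B$, and prove that $B$ is the storage capacity even when the repairs never end. The equivalent model of centralized repair is studied in~\cite{rawat,zorgui}. Zorgui and Wang~\cite{zorgui} evaluate the minimum for all parameters, and establish achievability for a bounded number of repairs.

The works closest to ours in method are those that describe a code by subspaces. Hollmann and Poh~\cite{hp} characterize linear functional-repair codes by sets of admissible subspace arrangements, and optimal codes for single failures with $k=d=n-1$, where $d$ is the number of helpers, appear in~\cite{h13,h25}. Mital \emph{et al.}~\cite{mital} list sufficient invariant conditions for broadcast repair. Their scheme meets the bound with high probability when the number of newcomers per round divides $k$. Rank functions that depend only on the number of nodes already occur in the flow analysis of~\cite{shumhu}.

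Any proof of this kind must find a condition that can be maintained, and decodability alone is not such a condition. To see this, let $n=8$ and $k=3$. Split a file of six packets into two halves $\boldsymbol a$ and $\boldsymbol b$, and let node $i$ store the three packets $\boldsymbol a+\lambda_i\boldsymbol b$, where $\lambda_1=\lambda_2$ and the coefficients are otherwise distinct. Any three nodes can decode. Now let four helpers, including nodes 1 and 2, broadcast one packet each. Nodes 1 and 2 and a newcomer then hold at most $3+2=5$ independent packets, and so cannot decode. The trouble is that two nodes held too little information \emph{before} the repair.

We show that it is enough to exclude this one kind of trouble. For each $m$, we bound the number of dimensions that $m$ nodes may miss, and check that the bounds can be kept as the helpers broadcast and the newcomers store, one node at a time. The bounds come from a recursion that also yields the converse. Our contribution is this invariant and its verification, which replace both the cut analysis and the network code construction of~\cite{hsc}. The other ingredients are standard. The converse is a counting version of the information-theoretic argument in~\cite{shah}. Choosing vectors outside a few subspaces is the usual device of linear network coding~\cite{lyc}. Our analysis of the helpers is in the spirit of Rado's theorem on independent transversals~\cite{rado}. None of these results is assumed below.

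Section~\ref{sec:model} states the model and the capacity theorem, and Section~\ref{sec:rec} introduces the recursion. The upper bound is proved in Section~\ref{sec:upper} and achievability in Section~\ref{sec:ach}. Section~\ref{sec:compare} compares the field sizes and derives the remaining capacity results of~\cite{hsc}. Section~\ref{sec:concl} contains closing remarks.

\section{System Model and Storage Capacity}\label{sec:model}

We use the model of~\cite{hsc}. Its parameters, listed in Table~\ref{tab}, are positive integers satisfying
\begin{equation}\label{eq:par}
k\le d\le n-r.
\end{equation}
The assumption $r<k$ made in~\cite{hsc} will not be needed.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.2}
\caption{System parameters}\label{tab}
\centering
\begin{tabular}{|c|l|}
\hline
Symbol & Meaning\\ \hline
$n$ & active nodes after each round\\ \hline
$k$ & nodes read by a data collector\\ \hline
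$d$ & helpers per round\\ \hline
$r$ & failures, and hence newcomers, per round\\ \hline
$\alpha$ & packets held by a node\\ \hline
$\beta$ & packets broadcast by a helper\\ \hline
\end{tabular}
\end{table}

A packet is a symbol from a finite alphabet. Initially, each of $n$ nodes stores $\alpha$ packets computed from the file. In a \emph{repair round}, any $r$ nodes fail and any $d$ survivors are named as helpers. Each helper broadcasts $\beta$ packets computed from its own content. Each of the $r$ newcomers then stores $\alpha$ packets computed from the $d\beta$ broadcast packets. Initially and after each round, any $k$ active nodes must determine the file. An \emph{instance} is a sequence of failure sets and helper sets. The encoding functions may be nonlinear and may depend on the instance so far.

Let $\Cs^T$ be the largest file size, in packets, that can be supported in all instances with $T$ rounds. Let $\Cs$ be the largest size when the number of rounds is unlimited, so that $\Cs\le\Cs^T$. Following~\cite{hsc}, define
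\begin{equation}\label{eq:B}
B\triangleq\min\Big\{x_0\alpha+\sum_{s\in\mT_1}x_s\alpha+\sum_{s\in\mT_2}(d-m_s)\beta\Big\},
\qquad m_s\triangleq\sum_{i=0}^{s-1}x_i .
\end{equation}
The minimum is over all partitions of $\{1,\dots,k\}$ into possibly empty sets $\mT_1$ and $\mT_2$, and all integers $0\le x_0\le n$ and $0\le x_1,\dots,x_k\le r$ with $x_0+\dots+x_k=k$.

\begin{theorem}\label{th:main}
For every $T\ge\lceil k/r\rceil$, we have $\Cs^T=\Cs=B$. A linear code over $\F_q$ stores $B$ packets for an unlimited number of rounds whenever the prime power $q$ satisfies
\begin{equation}\label{eq:N}
q\ge N\triangleq\sum_{j=0}^{k-1}\binom{n-1}{j}.
\end{equation}
\end{theorem}

In~\cite[Theorems 2 and 3]{hsc}, this is proved for $T\ge k$ and $q>\binom{n\alpha+d\beta}{B-1}$. We check in Section~\ref{sec:compare} that every such $q$ satisfies~\eqref{eq:N}.

\section{Recursive Representation}\label{sec:rec}

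Set $D(m)=0$ for $m\ge k$, and
\begin{equation}\label{eq:D}
D(m)\triangleq\min\big\{\alpha+D(m+1),\;(d-m)\beta+D(m+r)\big\},\qquad 0\le m<k.
\end{equation}
One may think of $D(m)$ as the price of learning the file when $m$ nodes are already known. We can read one more node, or we can overhear a repair round in which the known nodes are helpers. By definition,
\begin{align}
D(m)-\alpha&\le D(m+1) &&\text{for } m\ge 0,\label{eq:P1}\\
D(m)-(d-m)\beta&\le D(m+r) &&\text{for } 0\le m\le k.\label{eq:P2}
\end{align}

\begin{lemma}\label{le:D}
The function $D$ is nonincreasing, and $D(0)=B$.
\end{lemma}

\begin{proof}
Since $D\ge0$, we have $D(m)\ge D(m+1)$ for $m\ge k-1$. For smaller $m$, use downward induction: neither entry of the minimum in~\eqref{eq:D} increases when $m$ is replaced by $m+1$.

Take any feasible point of~\eqref{eq:B}. Its term with index $s$ is at least $D(m_s)-D(m_{s+1})$. For $s\in\{0\}\cup\mT_1$ this follows from~\eqref{eq:P1}, applied $x_s$ times. For $s\in\mT_2$ it follows from~\eqref{eq:P2} and monotonicity. Summing over $s$ gives $B\ge D(0)-D(k)=D(0)$.

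To obtain equality, set $x_0=0$ and treat $s=1,\dots,k$ in turn. If $m_s=k$, put $s$ in $\mT_1$ with $x_s=0$. If $m_s<k$ and $D(m_s)=\alpha+D(m_s+1)$, put $s$ in $\mT_1$ with $x_s=1$. Otherwise put $s$ in $\mT_2$ with $x_s=\min\{r,k-m_s\}$. Then $m_{k+1}=k$, and each term equals $D(m_s)-D(m_{s+1})$.
\end{proof}

\section{Upper Bound of the Storage Capacity}\label{sec:upper}

\begin{theorem}\label{th:upper}
$\Cs^T\le B$ for all $T\ge\lceil k/r\rceil$.
\end{theorem}

\begin{proof}
We build an instance, a set $\mA$ of active nodes, and a list of $B-D(|\mA|)$ packets that determines the contents of the nodes in $\mA$. At the start, $\mA$ and the list are empty. While $m=|\mA|<k$, make one of the following moves.
\begin{enumerate}
\item If $D(m)=\alpha+D(m+1)$, add any other active node to $\mA$, and add its $\alpha$ packets to the list.
\item Otherwise $D(m)=(d-m)\beta+D(m+r)$. Let $r$ nodes outside $\mA$ fail, and choose $d$ helpers that include $\mA$. This is possible by~\eqref{eq:par}. Add to the list the $(d-m)\beta$ packets broadcast by the helpers outside $\mA$. The list now determines all packets broadcast in this round, so we add the $r$ newcomers to $\mA$.
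\end{enumerate}
After at most $\lceil k/r\rceil$ repair rounds we have $|\mA|\ge k$. The list then has $B$ packets and determines the file. The moves do not depend on the file, so an alphabet of size $q$ allows at most $q^B$ different files.
\end{proof}

As an example, take the system in the introduction with $r=2$, so that $(n,k,d,r,\alpha,\beta)=(8,3,4,2,3,1)$. Then $D(2)=2$, $D(1)=3$ and $B=D(0)=6$. The list consists of the three packets of one node and the packets broadcast by three other helpers. The code of the next section will keep any two nodes within $D(2)=2$ dimensions of the whole file. In the introduction, nodes 1 and 2 missed three.

\section{Achievability of the Upper Bound}\label{sec:ach}

We first describe linear codes by subspaces and state the invariant. We then give the rule by which each subspace is chosen, and show that the rule preserves the invariant.

\subsection{Subspace Representation}

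Let the file be a vector in $\F_q^B$. A linear packet is the inner product of the file with a coding vector. Let $V_i$ be the span of the coding vectors of node $i$, and let $V_{\mA}\triangleq\sum_{i\in\mA}V_i$. For a subspace $W$, write $\codim W\triangleq B-\dim W$. A set $\mA$ of nodes can decode exactly when $\codim V_{\mA}=0$.

Whoever holds packets spanning a subspace can compute the packet for any vector in that subspace. To specify a repair round, it therefore suffices to choose a subspace $U_j\subseteq V_j$ of dimension at most $\beta$ for each helper $j$, and a subspace $V_t\subseteq\sum_jU_j$ of dimension at most $\alpha$ for each newcomer $t$.

\begin{definition}
A set $\mP$ of nodes is \emph{healthy} if
\begin{equation}\label{eq:inv}
\codim V_{\mA}\le D(|\mA|)\qquad\text{for all }\mA\subseteq\mP .
\end{equation}
\end{definition}

Any $k$ nodes of a healthy set can decode, since $D(k)=0$. Every subset of a healthy set is healthy, and the empty set is healthy since $D(0)=B$.

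\subsection{Generic Subspaces}

\begin{definition}
Let $\mW$ be a family of subspaces of $\F_q^B$. A subspace $U\subseteq V$ of dimension at most $b$ is a \emph{$b$-generic subspace of $V$ for $\mW$} if every $W\in\mW$ satisfies at least one of
\[
\text{(a)}\quad\codim(W+U)=\codim W-b,\qquad\qquad\text{(b)}\quad W+U=W+V.
\]
\end{definition}

In words, $U$ either adds a full $b$ dimensions to $W$ or adds all that $V$ could add. By Lemma~\ref{le:generic} in Appendix~\ref{app:generic}, such a $U$ exists whenever $|\mW|\le q$. Each family used below is indexed by the subsets of size less than $k$ of a set of at most $n-1$ nodes. It thus has at most $N$ members, which explains~\eqref{eq:N}.

\subsection{Achievability}

\begin{theorem}\label{th:ach}
If $q\ge N$, there is a linear code over $\F_q$ for a file of $B$ packets such that the $n$ active nodes are healthy initially and after every round of every instance.
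\end{theorem}

\begin{proof}
Consider a round that begins with a healthy system. The set $\mS$ of survivors is then healthy. Label the helpers $1,\dots,d$.

\emph{The helpers.} Let $Y_0=\{0\}$. For $j=1,\dots,d$ in turn, let $U_j$ be a $\beta$-generic subspace of $V_j$ for
\[
\{V_{\mA}+Y_{j-1}:\ \mA\subseteq\mS\setminus\{j\},\ |\mA|<k\},
\]
and let $Y_j=Y_{j-1}+U_j$. We claim that, for $0\le j\le d$ and all $\mA\subseteq\mS$,
\begin{equation}\label{eq:claim}
\codim(V_{\mA}+Y_j)\le D(|\mA|+r)+\beta\,\big|\{j+1,\dots,d\}\setminus\mA\big| .
\end{equation}
If $|\mA|\ge k$, the left side is zero, so let $|\mA|<k$. For $j=0$, the claim follows from~\eqref{eq:inv} and~\eqref{eq:P2}, because at least $d-|\mA|$ helpers lie outside $\mA$. There are three cases in passing from $j-1$ to $j$.
\begin{itemize}
\item If $j\in\mA$, then $U_j\subseteq V_{\mA}$, and neither side changes.
\item If $j\notin\mA$ and (a) holds for $W=V_{\mA}+Y_{j-1}$, both sides drop by $\beta$.
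\item If $j\notin\mA$ and (b) holds, then $V_{\mA}+Y_j=V_{\mA\cup\{j\}}+Y_{j-1}$. The claim for $j-1$ and the set $\mA\cup\{j\}$ gives~\eqref{eq:claim}, since $D(|\mA|+1+r)\le D(|\mA|+r)$.
\end{itemize}
This proves the claim. Taking $j=d$, we see that the broadcast space $Y\triangleq Y_d$ satisfies
\begin{equation}\label{eq:Y}
\codim(V_{\mA}+Y)\le D(|\mA|+r)\qquad\text{for all }\mA\subseteq\mS .
\end{equation}
That is, the broadcast is worth $r$ additional nodes.

\emph{The newcomers.} Start from $\mP=\mS$ and add the newcomers one at a time. Suppose that $\mP$ is healthy and that $t$ is the next newcomer. Let $V_t$ be an $\alpha$-generic subspace of $Y$ for $\{V_{\mA}:\mA\subseteq\mP,\ |\mA|<k\}$. To show that $\mP\cup\{t\}$ is healthy, we need
\[
\codim(V_{\mA}+V_t)\le D(|\mA|+1)\qquad\text{for all }\mA\subseteq\mP .
\]
Again this is clear for $|\mA|\ge k$, so let $|\mA|<k$. If (a) holds for $W=V_{\mA}$, the inequality follows from~\eqref{eq:inv} and~\eqref{eq:P1}. If (b) holds, then~\eqref{eq:Y} gives
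\[
\codim(V_{\mA}+V_t)\le\codim(V_{\mA\cap\mS}+Y)\le D(|\mA\cap\mS|+r)\le D(|\mA|+1),
\]
where the last step holds because $\mA$ contains at most $r-1$ newcomers. Hence the system is healthy at the end of the round.

\emph{Initialization.} Add the $n$ initial nodes by the rule for newcomers, starting from $\mP=\emptyset$ and using $Y=\F_q^B$. Case (a) is unchanged, and in case (b) the codimension is zero.
\end{proof}

Theorems~\ref{th:upper} and~\ref{th:ach} give $B\le\Cs\le\Cs^T\le B$ for $T\ge\lceil k/r\rceil$, which proves Theorem~\ref{th:main}. Each repair uses only the present subspaces and the present helper set. Neither past nor future failures need to be known.

\section{Comparison with the Min-Cut Approach}\label{sec:compare}

The proof in~\cite{hsc} classifies the cuts of the flow graph, constructs an extremal instance, and refines the graph into stages. It then builds a \emph{generic storage code}, in which every path-independent set of $B$ edges in a stage must carry independent vectors. That property serves there as a means to decodability. Our code is not required to have it, and we do not claim that it does. Imposing only~\eqref{eq:inv} removes the need for disjoint paths, and it also lowers the field size.

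\begin{lemma}\label{le:field}
$N\le\binom{n\alpha+d\beta}{B-1}$.
\end{lemma}

\begin{proof}
Downward induction in~\eqref{eq:D} gives $D(m)\ge k-m$, and~\eqref{eq:P1} gives $D(0)\le k\alpha$. With $L=n\alpha+d\beta$, it follows that $k-1\le B-1\le L-(k-1)$. Vandermonde's identity and the unimodality of the binomial coefficients now yield
\[
N\le\sum_{j=0}^{k-1}\binom{n-1}{j}\binom{k-1}{k-1-j}=\binom{n+k-2}{k-1}\le\binom{L}{k-1}\le\binom{L}{B-1}.\qedhere
\]
\end{proof}

For the example in Section~\ref{sec:upper}, the condition in~\cite{hsc} is $q>98280$, while~\eqref{eq:N} allows $q=29$. Moreover, $N\le2^{n-1}$ for all values of $\alpha$ and $\beta$.

The graph-theoretic statement, that $B$ is the min-cut value, follows from the two theorems already proved; see Appendix~\ref{app:cut}. The explicit formula of~\cite[Theorem 4]{hsc}, on which the comparison with cooperative repair in that paper rests, can be read from the recursion.

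\begin{theorem}\label{th:explicit}
If $k=ur$ for an integer $u$, then
\[
\Cs=\sum_{j=0}^{u-1}c_j,\qquad\text{where } c_j\triangleq\min\{r\alpha,(d-jr)\beta\}.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:P1} and~\eqref{eq:P2}, we have $D(jr)\le c_j+D(jr+r)$ for $0\le j<u$. Hence $D(0)\le\sum_jc_j$.

For the reverse inequality, let $w_i=c_{\lfloor i/r\rfloor}/r$ for $0\le i<k$, and $w_i=0$ for $i\ge k$. For $0\le m<k$, we have $w_m\le\alpha$ and
\[
\sum_{i=m}^{m+r-1}w_i\le\frac{\beta}{r}\sum_{i=m}^{m+r-1}\big(d-r\lfloor i/r\rfloor\big)=(d-m)\beta .
\]
The inequality holds term by term, since $r\lfloor i/r\rfloor\le k\le d$ throughout the range. The equality uses $\sum_{i=m}^{m+r-1}\lfloor i/r\rfloor=m$. Downward induction in~\eqref{eq:D} now gives $D(m)\ge\sum_{i\ge m}w_i$. In particular, $D(0)\ge\sum_jc_j$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Both halves of the capacity theorem for broadcast repair come from the recursion~\eqref{eq:D}. Following the entry that attains the minimum gives an instance that no code can beat. Using both entries as inequalities shows that a healthy system can be kept healthy forever. For $r=1$, the same argument proves the single-failure tradeoff of~\cite{dimakis} together with the finite-field result of~\cite{wu}.

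We have not tried to minimize the field size or the cost of choosing the subspaces, which involves up to $N$ sets of nodes at each step. The argument concerns functional repair only, and the helpers in it are allowed to combine their packets.

\appendices

\section{}\label{app:generic}

\begin{lemma}\label{le:generic}
Let $V$ be a subspace of $\F_q^B$, and let $\mW$ be a family of at most $q$ subspaces of $\F_q^B$. For every integer $b\ge0$, there is a $b$-generic subspace of $V$ for $\mW$.
\end{lemma}

\begin{proof}
For $b=0$, take $U=\{0\}$. Suppose that $U$ is $(b-1)$-generic. If every $W\in\mW$ satisfies (b), then $U$ is also $b$-generic. Otherwise, consider the members $W$ for which (b) fails. Each of them satisfies (a) with $b-1$ in place of $b$, and $V\cap(W+U)$ is a proper subspace of $V$. With $v=\dim V$, these proper subspaces together contain at most $1+q(q^{v-1}-1)<q^v$ vectors. Choose a vector of $V$ outside all of them and adjoin it to $U$. These members now satisfy (a), and the others still satisfy (b).
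\end{proof}

\section{}\label{app:cut}

This appendix is not used in the proof of Theorem~\ref{th:main}. It recovers the min-cut statements in~\cite[Theorems 1 and 2]{hsc}.

In the flow graph of an instance, each node $j$ is an edge $\mathsf{In}_j\to\mathsf{Out}_j$ of capacity $\alpha$, and each helper $i$ of round $s$ has an edge $\mathsf{Out}_i\to\mathsf{h}_i^s$ of capacity $\beta$. Edges of infinite capacity go from the source $\mathsf S$ to the in-vertices of the initial nodes, and from each $\mathsf{h}_i^s$ to the in-vertices of the newcomers of round $s$. A data collector $\mathsf{DC}$ has incoming edges of infinite capacity from the out-vertices of $k$ simultaneously active nodes.

\begin{corollary}
In every instance, every $\mathsf S$--$\mathsf{DC}$ cut has value at least $B$. For $T\ge\lceil k/r\rceil$, some instance with $T$ rounds has a cut of value $B$.
\end{corollary}

\begin{proof}
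Run the code of Theorem~\ref{th:ach}. Each finite edge carries the packets that it represents, and each infinite edge forwards what its tail knows. Consider a cut of finite value $c$. By induction in topological order, everything known on the collector's side is a function of the $c$ packets crossing the cut. The collector recovers the file, so $c\ge B$.

Now take the instance and the final set $\mA$ from the proof of Theorem~\ref{th:upper}, and attach $\mathsf{DC}$ to $k$ nodes of $\mA$. Further rounds may be appended arbitrarily. The edges that carry the listed packets have total capacity $B$, so it suffices to show that every path from $\mathsf S$ to $\mathsf{DC}$ uses one of them. Let $\mathsf{Out}_j$ be the first out-vertex on the path with $j\in\mA$. If $j$ was added by move 1, the edge $\mathsf{In}_j\to\mathsf{Out}_j$ is listed. If $j$ was added by move 2, the path contains $\mathsf{Out}_i\to\mathsf{h}_i^s\to\mathsf{In}_j$ for some helper $i$. By the choice of $j$ we have $i\notin\mA$, so the first of these two edges is listed.
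\end{proof}

\end{document}
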